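\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\follow}{\mathbf{follow}}

\title{A Short Proof of the Tight Bound for\\ Online Matching with Delays and Size-based Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit Online Matching with Delays and Size-based Costs (OMDSC), in which requests arrive over time, pay for waiting, and must be partitioned into groups.
Suppose that a group is free if its size is a multiple of $k$ and costs $1$ otherwise.
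Kawase and Nakayoshi (STACS 2025) proved that the optimal deterministic competitive ratio is then $\Theta(\log k/\log\log k)$.
We give short, self-contained proofs of both halves of their theorem.
For the upper bound, we replace their recursive procedure by a plain loop, whose analysis uses one averaging argument twice.
For the lower bound, we replace their adaptive construction by an explicit family of instances, whose analysis is a geometric sum.
The same family shows that the lower bound also holds for randomized algorithms.
\end{abstract}

\section{Introduction}

An online platform for a $k$-player game has two ways of dealing with a queue that is too short.
It can keep the players waiting, or it can start a less enjoyable game with computer players in the empty seats.
Kawase and Nakayoshi~\cite{KN} modeled this dilemma as the \emph{Online Matching with Delays and Size-based Costs (OMDSC)} problem.
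Each request pays for the time it waits, and each group pays a penalty determined by its size.

They sorted the penalty functions with values in $\{0,1\}$ into three cases, according to which numbers of requests can be matched without penalty: (i) none, (ii) exactly the multiples of an integer $k$, or (iii) any other set.
Case (i) is the TCP acknowledgment problem~\cite{DGS}, and in case (iii) a short argument rules out competitive algorithms~\cite{KN}.
Their main theorem settles case (ii), the case of the $k$-player game: the optimal deterministic competitive ratio is $\Theta(\log k/\log\log k)$.
That theorem is the subject of this paper.

\subsection{Our Results}

Let $k\ge2$, and let $\alpha>1$ be the real number with $\alpha^\alpha=k$, so that $\alpha\sim\log k/\log\log k$ as $k\to\infty$.
We give a deterministic $(48\alpha+24)$-competitive algorithm (Theorem~\ref{thm:upper}).
We also prove lower bounds of $\lfloor\alpha\rfloor/2$ for deterministic algorithms and $\lfloor\alpha\rfloor/4$ for randomized algorithms (Theorem~\ref{thm:lower}).
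The proofs use no earlier result.
Table~\ref{tbl:result} sets these bounds beside those of~\cite{KN}, which contains the only previous proof we know of.\footnote{Detailed comparisons with~\cite{KN} refer to Sections 4.1 and 4.2 of the arXiv version of August 2024.}

\begin{table}[htbp]
\caption{Bounds on the competitive ratio in case (ii), where $\alpha^\alpha=k$}\label{tbl:result}
\centering
\begin{tabular}{l|cc}
\toprule
 & \textbf{Kawase and Nakayoshi}~\cite{KN} & \textbf{This paper}\\
\midrule
deterministic upper bound & $O(\alpha)$ & $48\alpha+24$\\
deterministic lower bound & $\alpha/8-1/4$ & $\lfloor\alpha\rfloor/2$\\
randomized lower bound & -- & $\lfloor\alpha\rfloor/4$\\
\bottomrule
\end{tabular}
\end{table}

The plan of the upper bound is due to Kawase and Nakayoshi.
One keeps a waiting-cost counter for each residue modulo $k$, and ends a phase once all counters have reached $1$.
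By waiting at up to two residues, one either raises the surviving counters by $1/\alpha$ or confines them to an interval that is shorter by a factor of about $\alpha$.
They carry out this plan with a procedure that has four recursive branches and three invariants, two lemmas that compare growth rates of counters, and a separate final stage.
Three observations make these unnecessary.
\begin{itemize}
\item The algorithm never has to reach the residue it aims for. If it holds too few requests to get there, it is already paying less than that residue does (Lemma~\ref{lmm:follow}).
\item Counters can be compared through elapsed time. Waiting near a cheap residue takes a long time, and residues that are cheap for a long time lie near one another (Lemma~\ref{lmm:shrink}).
\item It is enough to track one surviving residue, chosen in hindsight (Lemma~\ref{lmm:phase}).
\end{itemize}

The lower bound also keeps an idea of~\cite{KN}: narrow down the good residues geometrically, while releasing requests so that the algorithm is not at one of them.
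We fix all times and batch sizes in advance.
The offline solution is then given by a formula, and no interval or counter has to be maintained.

\subsection{Related Work}

Matching with delays goes back to Emek et al.~\cite{EKW}, who considered pairs of requests in a metric space.
For a two-point space the optimal deterministic ratio is $3$~\cite{ESW}, and this also determines the ratio in case (ii) for $k=2$~\cite{KN}.
Melnyk et al.~\cite{MWW} studied groups of size exactly $k$, and Ahmadian et al.~\cite{ACKPZ} recently gave a simple deterministic algorithm for that problem.
Smaller groups are forbidden there, so the question of how large a group to form does not arise.

Our problem resembles a metrical task system on a uniform metric whose states are the residues.
Ending a phase when every state has paid $1$ is the classical technique of Borodin et al.~\cite{BLS} for such systems.
Deryckere and Umboh~\cite{DU} reduced pairwise matching with size-based \emph{delays} to task systems, matching requests only when they fall behind a simulated schedule.
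Lemma~\ref{lmm:follow} is an elementary form of that idea.
For the same problem, Gan et al.~\cite{GSU} used parities of the numbers of matched requests as states.

Random instances with geometrically growing time scales were used in lower bounds for metric matching with delays by Azar et al.~\cite{ACK} and Ashlagi et al.~\cite{Ash}.
Our passage from deterministic to randomized algorithms is the averaging argument of Yao~\cite{Yao}.

\section{Preliminaries}

Let $\Z_{++}=\{1,2,\dots\}$ and $\Z_k=\{0,1,\dots,k-1\}$.
For an integer $x$, let $\overline{x}\in\Z_k$ be its residue modulo $k$.
Note that $\overline{x+y}\le\overline{x}+\overline{y}$.
All congruences are modulo $k$.

\subsection{Problem Settings}

An instance $\sigma$ consists of finitely many requests with non-negative arrival times, which need not be distinct.
A request is \emph{pending} from its arrival until it is matched.
At any time, after seeing the arrivals at that time, an algorithm may match nonempty sets of pending requests.
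For each such set $S$ it pays the \emph{size cost} $f(|S|)$ and the \emph{waiting cost}, which is the total time the members of $S$ were pending.
Every request must eventually be matched.
An online algorithm knows the penalty function $f$ but nothing about future arrivals, not even whether there will be any.

The total waiting cost is the integral over time of the number of pending requests.
A \emph{period} is a time interval $I=[u,v)$, possibly with $v=\infty$, and $|I|$ is its length.
The \emph{cost in $I$} is the part of this integral over $I$ plus the size costs of the matches made in $I$.

Let $\ALG(\sigma)$ be the cost of an online algorithm and $\OPT(\sigma)$ the optimal offline cost.
The algorithm is \emph{$\rho$-competitive} if $\ALG(\sigma)\le\rho\cdot\OPT(\sigma)$ for every $\sigma$, with no additive constant.
For a randomized algorithm, $\ALG(\sigma)$ is the expected cost on the fixed instance $\sigma$; that is, the adversary is oblivious.

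\subsection{Binary Penalty Function}

For $f\colon\Z_{++}\to\{0,1\}$, the \emph{zero-penalty set} $B_f$ consists of the positive integers that are sums of (not necessarily distinct) zeros of $f$.
Case (ii) means that $B_f=\{kn\mid n\in\Z_{++}\}$.
This forces $f(k)=0$, and $f(n)=1$ whenever $k\nmid n$.
Accordingly, when we \emph{match $n$ requests}, we form groups of size $k$ if $k\mid n$ and a single group otherwise.
The size cost is $0$ in the first case and $1$ in the second, and we call the match \emph{free} or \emph{paid}, respectively.

\section{Zero-penalty Set is Multiples of an Integer}

Throughout this section, $B_f=\{kn\mid n\in\Z_{++}\}$ with $k\ge2$, and $\alpha^\alpha=k$.
(For $k=1$, matching each request on arrival costs nothing.)

\subsection{Upper Bound}

We begin with the algorithmic half of the theorem.

\begin{theorem}\label{thm:upper}
If $B_f=\{kn\mid n\in\Z_{++}\}$, then the OMDSC problem admits a deterministic online algorithm that is $(48\alpha+24)$-competitive, and hence $O(\log k/\log\log k)$-competitive.
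\end{theorem}

The algorithm uses two notions.

\begin{definition}
Let $s(t)$ be the number of arrivals in $[0,t]$.
For $i\in\Z_k$ and a period $I$, let
\[
b_i(t)\coloneqq\overline{s(t)-i}
\qquad\text{and}\qquad
W_i(I)\coloneqq\int_I b_i(t)\,dt.
\]
\end{definition}

A solution whose number of matched requests is congruent to $i$ at time $t$ has at least $b_i(t)$ pending requests.
Thus, $W_i(I)$ is a lower bound on the cost of staying at residue $i$ throughout $I$.

\begin{definition}
The \emph{width} of a nonempty set $A\subseteq\Z_k$ is
\[
r(A)\coloneqq\min_{p\in\Z_k}\ \max_{i\in A}\ \overline{i-p},
\]
and the \emph{head} of $A$ is the smallest $p$ that attains the minimum.
\end{definition}

In other words, $p,p+1,\dots,p+r(A)$ is a shortest cyclic interval containing $A$.
Passing to a subset cannot increase the width.
The set $\Z_k$ has width $k-1$ and head $0$.

Algorithm~\ref{alg:main} runs in \emph{phases}, each of which consists of \emph{rounds}.
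Time passes only inside $\follow$, which needs to match requests only when it starts and when requests arrive.
A call of $\follow$ lasts at least $5/(k-1)$ time units, and it may last forever.

\begin{algorithm}[ht]
\caption{The online algorithm, started at time $0$}\label{alg:main}
\DontPrintSemicolon
\SetKwProg{Def}{def}{:}{}
\Def{$\follow(A)$}{
  $p\gets$ the head of $A$, and $\tau\gets$ the current time\;
  At each time $t\ge\tau$ with $W_p([\tau,t))<5$: if more than $b_p(t)$ requests are pending, \textbf{match} the excess\;
  At the first time $t$ with $W_p([\tau,t))=5$: \Return the period $[\tau,t)$\;
}
\BlankLine
\While(\tcp*[f]{one phase}){true}{
  $u\gets$ the current time, and $A\gets\Z_k$\;
  \While(\tcp*[f]{one round}){$A\ne\emptyset$}{
    $I\gets\follow(A)$\;
    $C\gets\{i\in\Z_k\mid W_i(I)<1/\alpha\}$\;
    \lIf{$C\ne\emptyset$}{$\follow(C)$}
    $A\gets\{i\in\Z_k\mid W_i([u,t))<1\}$, where $t$ is the current time\;
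  }
}
\end{algorithm}

We first check that a single call is cheap, whatever happened before it.

\begin{lemma}\label{lmm:follow}
The algorithm pays at most $6$ during any call of $\follow$.
\end{lemma}
\begin{proof}
At each time $t$ of the call, at most $b_p(t)$ requests remain pending, so the waiting cost is at most $5$.
After any match in the call, the total number of matched requests is $s(t)-b_p(t)\equiv p$.
Hence every match of the call except possibly the first is free.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lmm:shrink}
Suppose that $\follow(A)$ returns a period $I$, and that $W_i(I)<1$ for some $i\in A$.
Then $r(A)\ge1$.
Moreover, if $\varepsilon>0$ and a nonempty set $X\subseteq\Z_k$ satisfies $W_j(I)<\varepsilon$ for all $j\in X$, then $r(X)\le\varepsilon\cdot r(A)$.
\end{lemma}
\begin{proof}
Let $p$ be the head of $A$.
At all times, $b_p(t)\le b_i(t)+\overline{i-p}\le b_i(t)+r(A)$.
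Integrating over $I$ gives $5\le1+r(A)\,|I|$, that is, $r(A)\ge4/|I|$.
In particular, the integer $r(A)$ is positive.

Fix $x\in X$ and let $D=\lfloor2\varepsilon/|I|\rfloor$.
For each $j\in X$, the integer-valued function $b_x+b_j$ has average less than $2\varepsilon/|I|$ on $I$, so $b_x(t)+b_j(t)\le D$ for some $t\in I$.
Since $j\equiv x+b_x(t)-b_j(t)$, the residue $j$ is congruent to one of $x-D,\dots,x+D$.
Therefore $r(X)\le2D\le4\varepsilon/|I|\le\varepsilon\cdot r(A)$.
\end{proof}

We apply this lemma to both calls of a round.
The first application makes $C$ narrower than $A$ by a factor of $\alpha$, and the second passes this gain on to the next set $A$.

\begin{lemma}\label{lmm:phase}
The algorithm pays at most $24\alpha+12$ in any phase, completed or not.
\end{lemma}
\begin{proof}
Suppose that the phase starts an $(R+1)$st round.
A round costs at most $12$ by Lemma~\ref{lmm:follow}, so it suffices to show that $R<2\alpha$.
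Let $A_n$ be the set $A$ at the start of round $n$, and let $C_n$ be the set $C$ of that round.
Then $A_1\supseteq\dots\supseteq A_{R+1}\ne\emptyset$.
Fix $i\in A_{R+1}$, so that $W_i$ totals less than $1$ over rounds $1,\dots,R$.
We split these rounds into two kinds.

A round with $i\notin C_n$ contributes at least $1/\alpha$ to $W_i$.
Hence there are fewer than $\alpha$ rounds of this kind.

In a round with $i\in C_n$, both calls are made, and $i$ satisfies the hypothesis of Lemma~\ref{lmm:shrink} for each of them.
Taking $(X,\varepsilon)=(C_n,1/\alpha)$ for the first call and $(X,\varepsilon)=(A_{n+1},1)$ for the second, we get
\[
\max\{1,\,r(A_{n+1})\}\ \le\ r(C_n)\ \le\ r(A_n)/\alpha.
\]
The width $r(A_n)$ starts below $k=\alpha^\alpha$ and never increases.
Thus, the $\ell$th round of this kind has $1\le r(C_n)<\alpha^{\alpha-\ell}$, which gives $\ell<\alpha$.
Adding the two counts yields $R<2\alpha$.
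\end{proof}

It remains to bound the offline cost, which we do as in~\cite{KN}.

\begin{lemma}\label{lmm:opt}
A solution that has matched $a$ requests before a period $I$ pays at least $\min\{1,W_{\overline{a}}(I)\}$ in $I$.
\end{lemma}
\begin{proof}
If it makes a paid match in $I$, it pays at least $1$.
Otherwise, its number of matched requests stays congruent to $a$, so it has at least $b_{\overline{a}}(t)$ pending requests at every $t\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $I$ is the period of a completed phase, then $W_i(I)\ge1$ for all $i\in\Z_k$.
By Lemma~\ref{lmm:opt}, at most $\OPT(\sigma)$ phases are completed.
Each phase has finitely many rounds, as shown in the proof of Lemma~\ref{lmm:phase}, so some call of $\follow$ never returns.
Its function $b_p$ is constant after the last arrival and has a finite integral, so it is eventually $0$.
Hence the algorithm matches every request.

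If $\OPT(\sigma)\ge1$, then Lemma~\ref{lmm:phase} gives
\[
\ALG(\sigma)\le(24\alpha+12)(\OPT(\sigma)+1)\le(48\alpha+24)\cdot\OPT(\sigma).
\]
If $\OPT(\sigma)<1$, then Lemma~\ref{lmm:opt} gives $W_0([0,\infty))\le\OPT(\sigma)<1$.
The very first call has head $0$, so it never returns.
It starts with no request matched, so all its matches are free.
Therefore $\ALG(\sigma)\le W_0([0,\infty))\le\OPT(\sigma)$.
\end{proof}

\subsection{Lower Bound}

We next show that no algorithm improves on Theorem~\ref{thm:upper} by more than a constant factor.

\begin{theorem}\label{thm:lower}
If $B_f=\{kn\mid n\in\Z_{++}\}$, then a $\rho$-competitive online algorithm for the OMDSC problem has $\rho\ge\lfloor\alpha\rfloor/2$ if it is deterministic, and $\rho\ge\lfloor\alpha\rfloor/4$ if it is randomized.
In both cases, $\rho=\Omega(\log k/\log\log k)$.
\end{theorem}

Let $N=\lfloor\alpha\rfloor$.
We may assume that $N\ge2$, since $\rho\ge1$ always holds.
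Set $h_n=N^{N-n}$ for $n=0,1,\dots,N$.
Then $h_0\le k$, and $2h_n\le k$ for $n\ge1$.

\begin{definition}
Let $I_1,\dots,I_N$ be consecutive periods, starting at time $0$, with $|I_n|=1/h_n$.
For $\xi\in\{0,1\}^N$, the instance $\sigma_\xi$ has $k$ initial requests at time $0$ and, for each $n$ with $\xi_n=1$, a further $k-h_n$ requests at the start of $I_n$.
\end{definition}

An offline solution can keep just enough requests to complete each future batch to a group of size $k$.

\begin{lemma}\label{lmm:offline}
$\OPT(\sigma_\xi)\le2$ for every $\xi\in\{0,1\}^N$.
\end{lemma}
\begin{proof}
For $n=0,1,\dots,N$, let
\[
y_n\coloneqq\sum_{j=n+1}^{N}\xi_jh_j\ \le\ \frac{h_n-1}{N-1}.
\]
Then $y_0<k$ and $y_N=0$.
At time $0$, match all but $y_0$ of the initial requests, at a size cost of at most $1$.
At the start of each $I_n$ with $\xi_n=1$, match the $k-h_n$ new requests with $h_n$ of the retained ones, which is free.
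Exactly $y_n$ requests wait during $I_n$, so the waiting cost is $\sum_{n=1}^{N-1}y_n/h_n\le1$.
\end{proof}

An online algorithm, in contrast, cannot be prepared for both values of the next bit.

\begin{lemma}\label{lmm:online}
Fix a deterministic online algorithm, an index $n\in\{1,\dots,N\}$, and bits $\xi_1,\dots,\xi_{n-1}$.
For at least one value of $\xi_n$, the algorithm pays at least $1$ in $I_n$, whatever the later bits are.
\end{lemma}
\begin{proof}
Let $x\in\Z_k$ be the residue of the number of pending requests just before $I_n$, where $x=0$ if $n=1$.
It is determined by the fixed bits.
Choose $\xi_n=0$ if $x\ge h_n$, and $\xi_n=1$ otherwise.
After the arrivals at the start of $I_n$, the residue is $x\ge h_n$ in the first case and $x+k-h_n\ge h_n$ in the second.
Free matches preserve this residue.
So the algorithm either makes a paid match in $I_n$ or keeps at least $h_n$ requests waiting for time $1/h_n$.
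\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a deterministic algorithm, choose the bits one at a time by Lemma~\ref{lmm:online}.
With Lemma~\ref{lmm:offline}, this gives $N\le\ALG(\sigma_\xi)\le2\rho$.

For a randomized algorithm, choose $\xi$ uniformly at random.
For each outcome of the algorithm's own random choices, Lemma~\ref{lmm:online} shows that the expected cost in each $I_n$ is at least $1/2$.
Hence $N/2\le\mathbb{E}_\xi[\ALG(\sigma_\xi)]\le2\rho$.
\end{proof}

Theorem~\ref{thm:lower} remains true if the definition of competitiveness allows an additive constant.
Indeed, the offline solution above leaves nothing pending, and the proof of Lemma~\ref{lmm:online} works for any residue $x$.
Concatenating $M$ instances therefore multiplies both cost bounds by $M$, and $M$ may be arbitrarily large.

\end{document}
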